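\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sps}{\operatorname{sp}}

\title{A Nearly Tight Lower Bound for Superpatterns\\ of 321-Avoiding Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A superpattern for a family of permutations is a permutation that contains
every member of the family as a pattern. For the $321$-avoiding permutations
of length $n$, Bannister, Devanny, and Eppstein constructed superpatterns of
length $O(n^{3/2})$. We prove that every such superpattern has length
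$\Omega(n\log^2 n/(\log\log n)^7)$, with no assumption on its structure.
A short construction gives length $O(n\log^2 n)$. The optimal length is
therefore $n(\log n)^{2+o(1)}$. The same bounds hold for the smallest
two-dimensional poset containing all $n$-element posets of width two.
\end{abstract}

\section{Introduction}

The superpattern problem asks for a shortest permutation containing all
length-$n$ members of a given class; see the survey of Engen and Vatter
\cite{EV}. Up to symmetry, two classes are defined by one forbidden pattern
of length three, and both arise in graph drawing. Superpatterns for the
$213$-avoiding permutations give universal point sets for planar graphs
\cite{BCDE}, and Gordon \cite{Gordon} recently reduced their length to
$n^{1+o(1)}$. Superpatterns for the $321$-avoiding permutations give
universal point sets for dominance drawings of posets of width two.
Write $\sps(n)$ for their minimum length. Atminas, Kitaev, Lozin, and
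Valyuzhenich \cite{AKLV} found one of length $n^2$ that itself avoids $321$.
Without that restriction, Bannister, Devanny, and Eppstein \cite{BDE} proved
$\sps(n)=O(n^{3/2})$. The true order of growth was left open, and we know of
no published superlinear lower bound.

We determine the powers of both $n$ and $\log n$. Throughout, $\log$ is the
binary logarithm, $\ln$ is the natural one, and implicit constants are
absolute. Our main result is the lower bound.

\begin{theorem}\label{thm:main}
There are constants $c>0$ and $n_0$ such that, for $n\ge n_0$, a permutation
containing every $321$-avoiding permutation of length $n$ has length at least
\[
  c\,\frac{n\log^2 n}{(\log\log n)^7}.
\]
\end{theorem}

An elementary construction shows that only the power of $\log\log n$ can be
improved.

\begin{theorem}\label{thm:tight}
We have $\sps(n)=O(n\log^2 n)$, and hence $\sps(n)=n(\log n)^{2+o(1)}$.
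Up to constant factors, this bound and that of Theorem~\ref{thm:main} also
hold for the least size of a poset of dimension at most two that contains
every $n$-element poset of width at most two as an induced subposet.
\end{theorem}

The lower bound fixes a host permutation and extracts two logarithmic factors
from it. First, we classify horizontally close pairs of host points by the
scale of their vertical distance. The pairs at each scale can be covered by
a set of points, and these sets overlap very little. Second, we show that
each cover needs almost $n\log n$ points. For this we embed a random pattern
made of many columns. In each column, mass is moved slightly between the two
halves of every dyadic interval. A small cover would have to follow these
moves, but an embedding in a short host carries too little entropy to do so.

Mass-preserving perturbations are also played against a limited supply of
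capacity vectors in Li's lower bound for routing labels \cite{Li}. Our
random density is a stopped multiplicative cascade \cite{KP}. Summing entropy
over dyadic scales is standard in fractal geometry \cite{HS}, and the use of
entropy to bound the effect of an adaptive choice appears in \cite{RZ}.
We prove the forms of these tools that we need.

\section{Two-line drawings and the covering statement}

We identify a permutation $\pi$ with the points $(x,\pi(x))$. An
\emph{embedding} of a pattern in $\pi$ is a map between their points that
preserves the horizontal and the vertical order. A \emph{drawing} is a finite
set of points on the lines $y=x$ and $y=x-1$, described as follows. For
$t\in\Z$ and $z\in[0,1)$,
\[
 (t+z,\;t+z)\ \text{ has \emph{layer} }2t,
 \qquad
 (t+1+z,\;t+z)\ \text{ has \emph{layer} }2t+1,
\]
and both have \emph{height} $z$. We require all heights in a drawing to be
distinct. \emph{Column} $t$ consists of layers $2t-1$ and $2t$, and
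\emph{row} $t$ consists of layers $2t$ and $2t+1$. The horizontal order is by
column and then by height. The vertical order is by row and then by height.
The next fact is due to Waton \cite{Waton}.

\begin{lemma}\label{lem:drawing}
A permutation avoids $321$ if and only if it is the pattern of a drawing.
\end{lemma}
\begin{proof}
A drawing is a union of two increasing sequences, so it avoids $321$.
Conversely, let $\tau$ avoid $321$ and have length $n$. Its entries other
than the left-to-right maxima are increasing. Put $\psi(0)=0$. If $\tau(i)$
is a left-to-right maximum, set $\varphi(i)=\tau(i)$ and
$\psi(i)=\psi(i-1)+1/(2n)$. Otherwise set $\psi(i)=\tau(i)$ and
$\varphi(i)=\varphi(i-1)+1/(2n)$. On $\{1,\ldots,n\}$ both functions are
strictly increasing and $\psi<\varphi$. Extend these restrictions to $\R$ by
linear interpolation, with slope one outside $[1,n]$.

The increasing homeomorphism $g=\psi^{-1}\circ\varphi$ satisfies $g(x)>x$.
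Hence there is an increasing homeomorphism $\alpha$ with
$\alpha(g(x))=\alpha(x)+1$: map $[0,g(0))$ onto $[0,1)$ and extend by this
identity. The map $(x,y)\mapsto(\alpha(x),\alpha(\varphi^{-1}(y)))$ places
$\tau$ on the two lines. A small perturbation along them makes the heights
distinct.
\end{proof}

Let $n$ be sufficiently large, and put
\[
 L=\lceil\log n\rceil,\qquad r=3\lceil\log L\rceil,\qquad
 K=\lfloor L/r^5\rfloor .
\]
Until the end of Section~\ref{sec:lower}, fix a \emph{host} $\pi$ of length
$N$ that contains all $321$-avoiding permutations of length $n$, and hence all
shorter ones. We may assume $N\le nL^2$, since otherwise
Theorem~\ref{thm:main} holds for $\pi$.

Divide the host into \emph{strips} of $2^r$ horizontally consecutive points,
the last strip possibly being smaller. A \emph{scale} is a multiple $b$ of
$3r$ in $[L/4,L/2]$. Two host points form a \emph{$b$-pair} if they lie in
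one strip and their vertical distance belongs to $[2^b,2^{b+r}]$. A
\emph{$b$-cover} is a set of host points that meets every $b$-pair.

\begin{lemma}\label{lem:covers}
There are $b$-covers $S_b$, one for each scale, with $\sum_b|S_b|\le rN$.
\end{lemma}
\begin{proof}
For an integer $b$, list each strip in vertical order and cut the list at
every vertical gap of size at least $2^{b-r}$. Call the pieces $b$-clusters.
They refine the $(b+3r)$-clusters, and each has vertical diameter less than
$2^b$. The members of a $b$-pair therefore lie in different $b$-clusters.
They lie in the same $(b+3r)$-cluster because $2^{b+r}<2^{b+2r}$.

Let $S_b$ consist of the points whose $b$-cluster has at most half as many
points as their $(b+3r)$-cluster. By the preceding paragraph it is a
$b$-cover. The size of the cluster containing a given point lies in
$[1,2^r]$, so it can double at most $r$ times.
\end{proof}

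\begin{proposition}\label{prop:cover}
For every scale $b$, every $b$-cover has $\Omega(Kn)$ points.
\end{proposition}

The next three sections prove this proposition. Fix a scale $b$ and a
$b$-cover $S$, and set
\[
 M=2^b,\qquad T=\left\lfloor\frac{n}{6M}\right\rfloor,\qquad
 \rho=1+\frac{8|S|}{MT}.
\]
Since $M\le\sqrt{2n}$, we have $T\ge L$ and $MT\ge n/7$. As $K$ tends to
infinity with $n$, it suffices to show that $\rho=\Omega(K)$.

\section{A random density with unpredictable splits}

View $\Z_M=\{0,\ldots,M-1\}$ as a circle. Its \emph{dyadic intervals} are the
sets $\{k2^i,\ldots,(k+1)2^i-1\}$ with $0\le i\le b$ and $0\le k<2^{b-i}$.
Put
\[
 \eta=\sqrt{8(\ln K)/b},\qquad\text{so that}\qquad
 \eta^2=O(r/L)\quad\text{and}\quad\eta r=o(1).
\]
Give each dyadic interval $I$ with $|I|\ge2$ an independent uniform sign
$\xi_I$. Define weights from the top down, starting with $w_{\Z_M}=1$. If
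$w_I<K$, the first and second halves of $I$ receive $w_I(1+\eta\xi_I)$ and
$w_I(1-\eta\xi_I)$. If $w_I\ge K$, both receive $w_I$. Write
$w(i)=w_{\{i\}}$. The average of $w$ over a dyadic interval $I$ is $w_I$, and
\begin{equation}\label{eq:basic}
 \sum_i w(i)=M,\qquad \E\,w(i)=1,\qquad 0<w(i)<2K.
\end{equation}
Although each split is nearly even, most of the mass ends up on large weights.

\begin{lemma}\label{lem:heavy}
For every $i\in\Z_M$, $\ \E\bigl[w(i)\mathbf 1_{w(i)<K}\bigr]\le K^{-1/2}$.
\end{lemma}
\begin{proof}
If $w(i)<K$, then $w(i)$ equals the product of the $b$ independent factors
$1\pm\eta\xi_I$ on the way to $i$, and $w(i)\le\sqrt{K}\sqrt{w(i)}$. The
expectation is thus at most
\[
 \sqrt K\left(\frac{\sqrt{1+\eta}+\sqrt{1-\eta}}2\right)^{b}
 \le\sqrt K\,e^{-\eta^2b/8}=K^{-1/2}.\qedhere
\]
\end{proof}

We test $w$ on a rotated dyadic grid, which will be chosen independently of
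the embedding. For an arc $J$ of even length, let $h_J$ be $1$ on its first
half, $-1$ on its second half, and $0$ elsewhere. Set
\[
 m(J)=\frac1{|J|}\sum_{i\in J}w(i),\qquad
 \delta(J)=\frac1{|J|}\sum_{i\in J}w(i)h_J(i).
\]
Thus $|\delta(J)|\le m(J)$. For $s,u\in\Z_M$ and $1\le j\le b$, let
$J_j=J_j(s,u)$ be the arc containing $u$ that is the translate by $s$ of a
dyadic interval of length $2^j$. In particular, $J_b$ is the whole circle,
read starting at $s$. Call $j$ \emph{regular} if $J_j$ lies in a dyadic
interval of length $2^{\min\{b,j+r\}}$. When $s$ and $u$ are independent and
uniform, the first element of $J_j$ is uniform, so
\begin{equation}\label{eq:regular}
 \Pr[j\text{ is not regular}]\le2^{-r}.
\end{equation}

\begin{lemma}\label{lem:moment}
There is $\theta=\Omega(r^2)$ such that, for all fixed $s,u\in\Z_M$ and all
fixed real numbers $a_1,\ldots,a_b$,
\[
 \E\exp\Bigl(\theta\sum_{j\ \mathrm{regular}}
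   \bigl(a_j\delta(J_j)-\tfrac14a_j^2m(J_j)\bigr)\Bigr)\le1.
\]
\end{lemma}
\begin{proof}
All sums over $j$ in this proof run over regular indices. With
$v_I=w_I\mathbf 1_{w_I<K}$ we have $w=1+\eta\sum_I\xi_Iv_Ih_I$. Put
$\gamma_{I,j}=2^{-j}\sum_i h_I(i)h_{J_j}(i)$. Then
\[
 X:=\sum_ja_j\delta(J_j)=\sum_I\xi_Ic_I,
 \qquad c_I=\eta v_I\sum_ja_j\gamma_{I,j}.
\]
The coefficient $c_I$ depends only on the signs of intervals properly
containing $I$. Reveal the signs in order of decreasing interval length and
use $\cosh x\le e^{x^2/2}$. For $V=\sum_Ic_I^2$ and every $\theta>0$, this
gives
\begin{equation}\label{eq:martingale}
 \E\exp(\theta X-\theta^2V/2)\le1.
\end{equation}

To bound $V$, fix a regular $j$, and let $P\supseteq J_j$ be the dyadic
interval of length $2^{\min\{b,j+r\}}$. Suppose that $\gamma_{I,j}\ne0$ and
$|I|=2^k$. Then $h_I$ is not constant on $J_j$, which forces $I\subseteq P$.
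Consequently
\[
 k\le j+r,\qquad |\gamma_{I,j}|\le\min\{1,2^{k-j}\},\qquad
 w_I\le(1+\eta)^{j+r-k}w_P.
\]
Also $h_{J_j}$ is not constant on $I$. Since $h_{J_j}$ changes value at most
three times, there are at most three such intervals $I$ for each $k$.
Finally, $J_j$ contains a dyadic interval of length $2^{j-1}$, so
$m(J_j)\ge\frac12(1-\eta)^{r+1}w_P\ge w_P/3$. Using $\eta r=o(1)$, we obtain
\[
 \sum_Iw_I|\gamma_{I,j}|=O\bigl(r\,m(J_j)\bigr)\quad\text{for each }j,
 \qquad
 \sum_j|\gamma_{I,j}|\le r+2\quad\text{for each }I.
\]
By the Cauchy--Schwarz inequality and $v_I^2\le Kw_I$,
\[
 V\le\eta^2K(r+2)\sum_ja_j^2\sum_Iw_I|\gamma_{I,j}|
  \le C\eta^2Kr^2\sum_ja_j^2m(J_j)
\]
for an absolute constant $C$. Take $\theta=1/(2C\eta^2Kr^2)$
in~\eqref{eq:martingale}. This is $\Omega(r^2)$ because
$\eta^2K=O(r^{-4})$.
\end{proof}

\section{The hard pattern and the entropy of its embedding}

Let $w_1,\ldots,w_T$ be independent copies of $w$. We define a random drawing
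on layers $1,\ldots,2T$. In order of increasing height, it consists of the
groups
\[
 \text{thread }0,\ \ \text{cell }0,\ \ \text{thread }1,\ \ \ldots,\ \
 \text{cell }M-1,\ \ \text{thread }M.
\]
A \emph{thread} has one point in each layer, with heights increasing with the
layer. For each $t$ with $w_t(i)\ge K$, \emph{cell} $i$ contains $K$ disjoint
\emph{couples} in column $t$. A couple consists of a point in layer $2t-1$
and a point in layer $2t$ with consecutive heights. Cells contain no other
points.

By~\eqref{eq:basic}, a column contains at most $M$ couples. The drawing
therefore has at most $2T(M+1)+2TM\le n$ points, and it embeds in the host by
Lemma~\ref{lem:drawing}. Fix one embedding for each outcome of the signs.
It may depend on them in any way.

\begin{lemma}\label{lem:couples}
In every outcome, all but at most $3n/L$ couples are mapped to $b$-pairs.
\end{lemma}
\begin{proof}
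The points of a couple are horizontally consecutive in the drawing. The
images of different couples thus span disjoint horizontal intervals, and at
most $N/2^r$ of these cross a boundary between strips.

A couple in cell $i$ and column $t$ has one point in row $t-1$ and one in row
$t$. Vertically between them lie $M-i$ thread points of layer $2t-1$ and
$i+1$ thread points of layer $2t$. Their images are therefore at vertical
distance at least $M$. Let $\Delta_t$ be the vertical extent of the image of
rows $t-1$ and $t$. Treating even and odd $t$ separately gives
$\sum_t\Delta_t\le2N$. Hence the columns with $\Delta_t>2^rM$ contain at most
$2N/2^r$ couples. The lemma follows from $N\le nL^2$ and $2^r\ge L^3$.
\end{proof}

We next record how the cover $S$ is distributed among the cells. Let $x_t(i)$
be the horizontal coordinate of the image of the point of thread $i$ in layer
$2t$. Let $A(x)$ count the points of $S$ with horizontal coordinate at most
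$x$, and put
\[
 q_t(i)=A(x_t(i+1))-A(x_t(i))\qquad(0\le i<M).
\]
Call column $t$ \emph{crowded} if $\sum_iq_t(i)>\rho M$. Different columns
occupy disjoint horizontal intervals, so at most $T/8$ columns are crowded.
For $0\le i<M$, define a point of the circle $\R/\Z$ by
\[
 F_t(i)=\frac1{2\rho M}\cdot
 \begin{cases}
  \rho i,&\text{if column $t$ is crowded},\\
  \rho i+A(x_t(i)),&\text{otherwise}.
 \end{cases}
\]
As $i$ runs around $\Z_M$, these points run once around $\R/\Z$. Let
$\nu_t(i)$ be the length of the arc from $F_t(i)$ to $F_t(i+1)$, with indices
modulo $M$. Then $\nu_t$ is a probability measure on $\Z_M$, and
\begin{equation}\label{eq:nu}
 2M\nu_t(i)\ge1\quad\text{always},\qquad
 2M\nu_t(i)\ge1+\frac{q_t(i)}\rho\quad\text{if $t$ is not crowded}.
\end{equation}
For $i=M-1$, the second inequality uses $\sum_iq_t(i)\le\rho M$.

From now on, $s$ and $u$ are uniform in $\Z_M$, independent of each other and
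of the signs. Write $F(i)=(F_1(i),\ldots,F_T(i))$, and let $H$ denote Shannon
entropy with natural logarithms.

\begin{lemma}\label{lem:thread}
$H(F(u))=O(rT)$.
\end{lemma}
\begin{proof}
The vector $F(u)$ is determined by $u$, the set of crowded columns, and the
image of thread $u$. The first two have entropy $O(L+T)$.

The points of a thread in layers $\ell$ and $\ell+1$ are consecutive in the
horizontal order if $\ell$ is odd, and in the vertical order if $\ell$ is
even. Call the difference of the corresponding coordinates of their images
a \emph{gap}. A host point is determined by either coordinate. The image of
a thread is thus determined by its first point and its $2T-1$ gaps. In each
direction, the gaps of all threads span disjoint intervals, so all gaps
together sum to at most $2N$. The average gap of thread $u$ consequently has
expectation at most $2N/(M(2T-1))\le14L^2$.

A positive integer random variable with mean $g$ has entropy at most
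$\ln(eg)$. By concavity, the image of thread $u$ has entropy at most
$\ln N+2T\ln(14eL^2)$. This is $O(rT)$ since $T\ge L$.
\end{proof}

For $J_j=J_j(s,u)$, define the \emph{split} of $\nu_t$ by
\[
 a_{t,j}=\frac{\sum_i\nu_t(i)h_{J_j}(i)}{\nu_t(J_j)}\in(-1,1).
\]
There are $bT$ splits. The next lemma describes all of them, to high
accuracy, with only $O(r^2)$ entropy per column.

\begin{lemma}\label{lem:record}
There are a random variable $D$ with finitely many values and functions
$\hat a_{t,j}$ with values in $[-1,1]$ such that $H(D)=O(r^2T)$ and, in every
outcome,
\[
 |a_{t,j}-\hat a_{t,j}(D)|=O(2^{-r})\qquad\text{for all $t$ and $j$}.
\]
\end{lemma}
\begin{proof}
For $k\ge1$, let $Q_k$ round a point of $\R/\Z$ down to a multiple of
$2^{-k}$. For $k\le0$, let $Q_k$ be constant. Apply these maps to vectors
coordinatewise. Let $p_{j,1},p_{j,2},p_{j,3}$ be the first element of $J_j$,
the first element of its second half, and the element following its last
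element. Each is uniform in $\Z_M$ and independent of the signs. Define
\[
 D=\bigl(Q_{b-j+r}(F(p_{j,\ell}))\bigr)_{1\le j\le b,\ 1\le\ell\le3}.
\]
By~\eqref{eq:nu}, each half of $J_j$ has $\nu_t$-measure between $2^{j-b-2}$
and $3/4$. The record $D$ gives this measure modulo one, and hence the
measure itself, with error at most $2^{j-b-r}$. The relative error is
$O(2^{-r})$, which yields the functions $\hat a_{t,j}$.

To bound $H(D)$, first reveal $F(u)$. Fix $j$ and $\ell$, and write $k=b-j$
and $p=p_{j,\ell}$. Given $F(u)$, the corresponding entry of $D$ has entropy
at most
\begin{equation}\label{eq:entry}
 H\bigl(Q_{k-r}(F(p))\mid F(u)\bigr)
 +H\bigl(Q_{k+r}(F(p))\mid Q_{k-r}(F(p))\bigr).
\end{equation}

The first term vanishes if $k\le r$. Otherwise, fix the signs and a column
$t$. As $i$ runs around $\Z_M$, the value $Q_{k-r}(F_t(i))$ changes at most
$2^{k-r}$ times. The element $p$ is within distance $2^j$ of $u$, so
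\[
 \Pr\bigl[Q_{k-r}(F_t(p))\ne Q_{k-r}(F_t(u))\bigr]
 \le\frac{2^{k-r}\,2^{j+1}}{M}=2^{1-r}.
\]
There are at most $M$ possible values. By Fano's inequality, this coordinate
has conditional entropy $O(L2^{-r})=O(L^{-2})$. Summed over all columns and
all $j,\ell$, the first terms in~\eqref{eq:entry} contribute $O(T)$.

For the second term, put $e_k=H(Q_k(F(u)))$. These numbers are nondecreasing
in $k$ and lie in $[0,H(F(u))]$. Since $F(p)$ and $F(u)$ have the same
distribution, the second term equals $e_{k+r}-e_{k-r}$. Its sum over $k$
telescopes to at most $2rH(F(u))$. Altogether,
$H(D)\le(1+6r)H(F(u))+O(T)$, and Lemma~\ref{lem:thread} applies.
\end{proof}

\section{Comparing the measures and proof of the lower bound}\label{sec:lower}

We measure how well the cover follows the random densities by
\[
 \Phi=\frac1{TM}\sum_{t=1}^T\sum_{i\in\Z_M}w_t(i)\ln\bigl(2M\nu_t(i)\bigr).
\]
Every summand is nonnegative by~\eqref{eq:nu}.

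\begin{lemma}\label{lem:lowerphi}
$\E\,\Phi\ge\frac12\ln\bigl(1+K/(2\rho)\bigr)$.
\end{lemma}
\begin{proof}
Give $(t,i)$ the mass $w_t(i)/(TM)$, so that the total mass is one. Call
$(t,i)$ \emph{served} if $w_t(i)\ge K$, column $t$ is not crowded, and at
least half of the $K$ couples in cell $i$ and column $t$ are mapped to
$b$-pairs. In that case $q_t(i)\ge K/2$, because $S$ is a $b$-cover. Thus
$2M\nu_t(i)\ge1+K/(2\rho)$ by~\eqref{eq:nu}.

The first condition fails on expected mass at most $K^{-1/2}$, by
Lemma~\ref{lem:heavy}. The second fails on mass at most $1/8$. By
Lemma~\ref{lem:couples}, at most $6n/(LK)$ pairs $(t,i)$ satisfy the first
condition and fail the third. By~\eqref{eq:basic}, their mass is at most
$12n/(LTM)\le84/L$. The expected served mass is therefore at least $1/2$.
\end{proof}

\begin{lemma}\label{lem:upperphi}
$\E\,\Phi=O(1)$.
\end{lemma}
\begin{proof}
Write $m_t$ and $\delta_t$ for the functions $m$ and $\delta$ belonging to
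$w_t$. Multiplying the conditional probabilities along the arcs $J_j$ gives
\[
 M\nu_t(u)=\prod_{j=1}^b\bigl(1+a_{t,j}h_{J_j}(u)\bigr).
\]
Take logarithms and use $\ln(1+x)\le x-x^2/4$ for $-1<x\le1$. Multiply by
$w_t(u)$ and average over $u$. With the signs and $s$ fixed, $a_{t,j}$
depends on $u$ only through $J_j$, and $u$ is uniform in that arc. Hence
\[
 \E\,\Phi\le\ln2+\frac1T\,\E\sum_{t,j}
 \bigl(a_{t,j}\delta_t(J_j)-\tfrac14a_{t,j}^2m_t(J_j)\bigr).
\]
Each term is at most $m_t(J_j)$. Replacing $a_{t,j}$ by $\hat a_{t,j}(D)$
changes it by $O(2^{-r}m_t(J_j))$. Moreover, $\E[m_t(J_j)\mid s,u]=1$.
By~\eqref{eq:regular}, we may discard the indices that are not regular and
make this replacement at a total cost of $O(b2^{-r})$. Thus
\begin{equation}\label{eq:phi}
 \E\,\Phi\le O(1)+\frac{\E\,Y(D)}T,
\end{equation}
where, for each possible value $d$ of $D$,
\[
 Y(d)=\sum_{t=1}^T\ \sum_{j\ \mathrm{regular}}
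 \bigl(\hat a_{t,j}(d)\delta_t(J_j)-\tfrac14\hat a_{t,j}(d)^2m_t(J_j)\bigr).
\]

For fixed $d$, the coefficients $\hat a_{t,j}(d)$ are constants. Condition on
$s,u$ and apply Lemma~\ref{lem:moment} to the independent densities $w_t$.
This gives $\E\,e^{\theta Y(d)}\le1$. Put $\beta(d)=\Pr[D=d]$. By Jensen's
inequality,
\[
 \theta\,\E\,Y(D)-H(D)
 =\E\ln\bigl(\beta(D)e^{\theta Y(D)}\bigr)
 \le\ln\E\sum_d\beta(d)e^{\theta Y(d)}\le0.
\]
Therefore $\E\,Y(D)\le H(D)/\theta=O(T)$ by Lemmas~\ref{lem:moment}
and~\ref{lem:record}. Substitute this in~\eqref{eq:phi}.
\end{proof}

Lemmas~\ref{lem:lowerphi} and~\ref{lem:upperphi} give $\rho=\Omega(K)$, which
proves Proposition~\ref{prop:cover}. There are $\Omega(L/r)$ scales. Applying
the proposition to the covers from Lemma~\ref{lem:covers}, we obtain
\[
 N\ge\frac1r\sum_b|S_b|
  =\Omega\left(\frac{LKn}{r^2}\right)
  =\Omega\left(\frac{nL^2}{r^7}\right).
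\]
Since $L=\Theta(\log n)$ and $r=\Theta(\log\log n)$, this is
Theorem~\ref{thm:main}.

\section{A host on logarithmically many diagonals}

The upper bound rests on the classical packing procedure for butterfly
networks; see \cite{Leighton}. Let $n\ge2$ and $L=\lceil\log n\rceil$.
Ranks in a linearly ordered set start at zero.

\begin{lemma}\label{lem:packing}
Let $B$ be a linearly ordered set and let $f:B\to\{0,\ldots,2^L-1\}$ be
strictly increasing. There are strictly increasing integer maps
$f=f^{(0)}\ge f^{(1)}\ge\cdots\ge f^{(L)}$ such that $f^{(L)}$ is the rank
function of $B$ and $f^{(j)}-f^{(j+1)}$ takes values in $\{0,2^j\}$.
\end{lemma}
\begin{proof}
Let $g$ be the rank function. Then $f-g$ is nonnegative, nondecreasing, and
less than $2^L$. Take $f^{(j)}=g+2^j\lfloor(f-g)/2^j\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Consider the integer points $(x,y)\in[0,24Ln)^2$ with
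\[
 x-y\in\{0\}\cup\{\pm2^j:0\le j\le L\}.
\]
Breaking ties in each coordinate arbitrarily gives a permutation of length
$O(nL^2)$. It contains the pattern of every subset of these points that has
no repeated horizontal or vertical coordinate.

Take a drawing with $n$ points, ordered by height. For $k\in\Z$, let $B_k$ be
the set of points in layers $4Lk-1,\ldots,4L(k+1)$. Every point lies in at
most two of these sets. Let $f_{2Lk}$ be the rank function of
$B_{k-1}\cup B_k$. Apply Lemma~\ref{lem:packing} to the restrictions of
$f_{2Lk}$ and $f_{2L(k+1)}$ to $B_k$, and reverse the second sequence. This
defines strictly increasing maps $f_t$ on $B_k$ for all $2Lk\le t\le2L(k+1)$.
At each point, consecutive maps differ by zero or by $\pm2^j$ with $j<L$.

For $2Lk\le t<2L(k+1)$, let $W_t$ be the least power of two that is at least
$|B_{k-1}\cup B_k\cup B_{k+1}|$, or zero if this union is empty. Then $f_t$
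and $f_{t+1}$ take values in $[0,W_t)$, and $\sum_tW_t\le24Ln$. Put
$C_t=\sum_{t'<t}W_{t'}$, and map a point $v$ to
\[
 \begin{cases}
  \bigl(C_t+f_t(v),\ C_t+f_{t+1}(v)\bigr),&\text{if $v$ has layer }2t,\\
  \bigl(C_{t+1}+f_{t+1}(v),\ C_t+f_{t+1}(v)\bigr),&\text{if $v$ has layer }2t+1.
 \end{cases}
\]
Column $t$ receives the horizontal coordinates $C_t+f_t$, and row $t$ receives
the vertical coordinates $C_t+f_{t+1}$. Both orders are therefore preserved
strictly. The difference of the two coordinates is $f_t(v)-f_{t+1}(v)$ or
$W_t$, so every image belongs to the host. By Lemma~\ref{lem:drawing},
$\sps(n)=O(n\log^2n)$.

It remains to treat posets. Posets of dimension at most two are the dominance
orders of permutations. A poset of width at most two has dimension at most
two \cite{Dilworth}, so it is the dominance order of a $321$-avoiding
permutation. The upper bound follows.

For the lower bound, give a point $(x,y)$ of a drawing the \emph{position}
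$(x+y)/2$. Two points are incomparable exactly when they lie on different
lines and their positions differ by less than $1/2$. Gaps of more than two
between consecutive positions can be shortened to two without changing the
pattern. Now add points on both lines at spacing $1/5$, with generic offsets,
throughout the range of positions. This extends any $321$-avoiding
permutation of length $n'$ to one, $\tau$, of length $O(n')$ whose
incomparability graph is connected.

Suppose that the dominance order of $\tau$ is an induced subposet of that of
$\pi$. The horizontal order of $\pi$ orients the incomparability graph of
$\tau$ transitively. This graph is bipartite, so every vertex must be a source
or a sink. By connectivity there are only two such orientations, and they give
the patterns $\tau$ and $\tau^{-1}$. Hence, if the dominance order of $\pi$
contains all $n$-element posets of width at most two, the direct sum of $\pi$
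and $\pi^{-1}$ contains all $321$-avoiding permutations of some length
$n'=\Omega(n)$. Apply Theorem~\ref{thm:main}.
\end{proof}

\paragraph{Scope.}
The two bounds differ by a factor of order $(\log\log n)^7$. We have not
optimized the exponent $7$, and we do not decide whether
$\sps(n)=\Theta(n\log^2n)$. The lower bound uses both coordinate orders of the
host. It therefore makes no claim about universal posets of higher dimension
or about induced-universal graphs.

\begin{thebibliography}{99}

\bibitem{AKLV}
A.~Atminas, S.~Kitaev, V.~V.~Lozin, and A.~Valyuzhenich.
Universal graphs and universal permutations.
\emph{Discrete Math. Algorithms Appl.}, 5(4), 2013. arXiv:1307.6192.

\bibitem{BCDE}
M.~J.~Bannister, Z.~Cheng, W.~E.~Devanny, and D.~Eppstein.
Superpatterns and universal point sets.
\emph{J. Graph Algorithms Appl.}, 18(2):177--209, 2014.

\bibitem{BDE}
M.~J.~Bannister, W.~E.~Devanny, and D.~Eppstein.
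Small superpatterns for dominance drawing.
In \emph{Proc. ANALCO}, pages 92--103, 2014.

\bibitem{Dilworth}
R.~P.~Dilworth.
A decomposition theorem for partially ordered sets.
\emph{Ann. of Math.}, 51:161--166, 1950.

\bibitem{EV}
M.~Engen and V.~Vatter.
Containing all permutations.
\emph{Amer. Math. Monthly}, 128(1):4--24, 2021.

\bibitem{Gordon}
T.~Gordon.
Almost linear universal point sets for planar graphs.
arXiv:2609.10916, 2026.

\bibitem{HS}
M.~Hochman and P.~Shmerkin.
Local entropy averages and projections of fractal measures.
\emph{Ann. of Math.}, 175:1001--1059, 2012.

\bibitem{KP}
J.-P.~Kahane and J.~Peyri\`ere.
Sur certaines martingales de Benoit Mandelbrot.
\emph{Adv. Math.}, 22:131--145, 1976.

\bibitem{Leighton}
F.~T.~Leighton.
\emph{Introduction to Parallel Algorithms and Architectures: Arrays, Trees,
Hypercubes}. Morgan Kaufmann, 1992.

\bibitem{Li}
H.~Li.
A tight second-order lower bound for routing labels in trees.
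arXiv:2610.00310, 2026.

\bibitem{RZ}
D.~Russo and J.~Zou.
Controlling bias in adaptive data analysis using information theory.
In \emph{Proc. AISTATS}, pages 1232--1240, 2016.

\bibitem{Waton}
S.~D.~Waton.
\emph{On Permutation Classes Defined by Token Passing Networks, Gridding
Matrices and Pictures: Three Flavours of Involvement}.
PhD thesis, University of St Andrews, 2007.

\end{thebibliography}
\end{document}
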